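\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ud}{\overline{\mathrm{d}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\gauge}[1]{\langle#1\rangle}

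\title[Expanding Curves and Covering Densities]{Divergent Trajectories of Arbitrary Diagonal Flows on Curves and Covering Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a product of simple Lie groups of real rank one, $\Gamma<G$ any lattice, and $g_t$ any $\Ad$-diagonalizable flow. We consider orbits in $G/\Gamma$ that start on a curve in an unstable leaf. Under a balance condition, which is necessary, those that diverge on average have Hausdorff dimension at most $1-\kappa/2$. Here $\kappa$ is the least density of a subset of $\R$ meeting every translate of $\log\Lambda$, and $\Lambda$ is the set of rates at which the flow expands the coordinates of the curve. The bound is attained for every finite set $\Lambda$. Under the same condition, bounded orbits are absolutely winning.

Khalil obtained the bound $1/2$ for a single rate and asked about general flows. Our results show that $1/2$ fails as soon as there are two rates, where the optimal bound is $3/4$. For curves with constant coordinates, we lower his bound $\frac12+\frac12\mathrm{char}$ to $\frac12$ whenever $\mathrm{char}\leq1$, including the critical case that he left open.
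\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary of the results}
This article concerns the orbits of a diagonalizable flow that start on a curve in $G/\Gamma$, where $G$ is a product of rank one groups. Our starting point is the work of Khalil~\cite{Kha20}. His Theorem~A treats $\Q$-split flows that expand all coordinates of the curve at the same rate, and shows that the divergent on average orbits have dimension at most $1/2$. His Theorem~B allows some coordinates to be constant, at the price of the bound $\frac12+\frac12\mathrm{char}$, where the characteristic compares the constant coordinates with the others. He asked what happens for general diagonal flows~\cite[Remark 2.1]{Kha20}, whether his bounds are attained, and whether the dimension is less than $1$ when $\mathrm{char}=1$~\cite[Section 13.1]{Kha20}.

Theorem~\ref{thm:main} gives a bound for all flows and all lattices, and Theorem~\ref{thm:sharp} shows that it is optimal for every set of expansion rates. The bound depends on the multiplicative structure of this set. It equals $1/2$ for one rate, $3/4$ for any two rates, $5/6$ for the rates $1,2,4$, and $4/5$ for the rates $1,2,8$. Constant coordinates do not affect it as long as $\mathrm{char}\leq1$. When $\mathrm{char}>1$ the whole curve may diverge, and Theorem~\ref{thm:unbalanced} shows that for irreducible lattices this is the only way to have full dimension.

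\subsection{Historical context}
Dani~\cite{Dan85,Dan86} related divergent and bounded orbits to Diophantine approximation. The dimension of the set of divergent orbits was computed by Cheung~\cite{Che07} for products of modular surfaces. An, Guan, Marnat and Shi~\cite{AGMS21} extended this to products of spaces of lattices whose factors are run at different speeds, and found that the dimension does not depend on the speeds. Guan and Wu~\cite{GW26} treat actions of cones. Theorem~\ref{thm:sharp} shows that on curves the speeds do matter.

Upper bounds are usually derived from integral inequalities for height functions, following Kadyrov, Kleinbock, Lindenstrauss and Margulis~\cite{KKLM17}. This is the method of~\cite{Kha20}; see also~\cite{GS20}, and~\cite{SY23} for affine subspaces in the space of lattices. We know of no earlier improvement of the bounds in~\cite[Theorems A and B]{Kha20}.

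Bounded orbits on curves were shown to be winning by Aravinda~\cite{Ara94} in rank one, and by Einsiedler, Ghosh and Lytle~\cite{EGL16} for $\SL_2$ over a number field. The latter work covers equal weights with $\mathrm{char}<1$, and unequal weights for real quadratic fields. An, Ghosh, Guan and Ly~\cite{AGGL19} allow all weights on quotients of products of $\SL_2(\R)$, but work on the whole space and not on curves. For curves in the space of lattices see~\cite{BNY22}.

\section{Main Results}

\subsection{Preliminary Notions}\label{sec:notions}
We write $|\cdot|$ for Lebesgue measure, $\dim$ for Hausdorff dimension, and $\ud(\mc A)=\limsup_{T\to\infty}|\mc A\cap[0,T]|/T$ for upper density. An orbit $(g_tx)_{t\geq0}$ \textbf{loses mass $p$} if, for every compact set, the set of times that the orbit spends outside it has upper density at least $p$. It is \textbf{divergent on average} if these sets of times all have density $1$. In that case it loses mass $1$.

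\begin{definition}
Let $\Lambda\subset(0,\infty)$ be finite and non-empty. Its \textbf{covering density} $\kappa(\Lambda)$ is the infimum of the densities of the periodic Borel sets $A\subseteq\R$ that meet every translate of $\log\Lambda$.
\end{definition}

This is the density of covering by translates studied in~\cite{New67,BJR11}. It is unchanged when $\Lambda$ is dilated, and it does not increase when $\Lambda$ is enlarged. We have $\kappa(\Lambda)\geq1/\#\Lambda$, with equality for geometric progressions, and so whenever $\#\Lambda\leq2$. Newman's example $\{0,1,3\}$ gives $\kappa(\{1,2,8\})=2/5$.

Let $G=G_1\times\dots\times G_k$, where the $G_i$ are connected simple Lie groups of real rank one with finite center. Let $\Gamma<G$ be a lattice and give $X=G/\Gamma$ the distance $d$ induced by a right invariant Riemannian metric. Any one-parameter subgroup that is $\Ad$-diagonalizable over $\R$ can be written as
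\[ g_t=(a_1(w_1t),\dots,a_k(w_kt)),\qquad w_i\geq0. \]
Here the expanding horospherical subgroup $U_i$ of $a_i$ has Lie algebra $\mf u_i=\mf u_{i,1}\oplus\mf u_{i,2}$, with $\mf u_{i,1}\neq0$, and $\Ad(a_i(t))$ acts on $\mf u_{i,j}$ by $e^{jt}$. Put
\[ Q_i=\dim\mf u_{i,1}+2\dim\mf u_{i,2},\qquad h_i=Q_iw_i. \]

By a \textbf{curve} we mean a non-constant map $\vp=(\vp_i):B\to\prod_iU_i$ on a compact interval $B$, with $\vp_i\equiv1$ when $w_i=0$. We assume that each $\vp_i$ is $C^2$. It suffices that $\vp_i$ be $C^1$ if $\log\vp_i$ takes values in an abelian subspace of $\mf u_{i,1}$ or $\mf u_{i,2}$, as is automatic for $\mathrm{SO}(n,1)$, $\SL_2(\R)$ and $\SL_2(\C)$. Let $I$ be the set of indices $i$ with $\vp_i$ non-constant, let $J$ be its complement, and let
\[ Z=\{s\in B:\dot\vp_i(s)=0\text{ for some }i\in I\}. \]
For $s\notin Z$ and $i\in I$, the velocity $Y_i(s)=\dot\vp_i(s)\vp_i(s)^{-1}\in\mf u_i$ is expanded at the rate
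\[ \lambda_i(s)=\lim_{t\to\infty}\tfrac1t\log\norm{\Ad(g_t)Y_i(s)}\in\{w_i,2w_i\}. \]
If $U_i$ is abelian, then $\lambda_i(s)=w_i$. We set
\[ \Lambda(s)=\{\lambda_i(s):i\in I\},\qquad \kappa=\min_{s\in B\setminus Z}\kappa(\Lambda(s)),\qquad r=\max_{s\in B\setminus Z}\#\Lambda(s). \]

Up to the center and finite index, $\Gamma$ is a product of irreducible lattices in subproducts $\prod_{i\in\mc F}G_i$. The \textbf{characteristic} of $\vp$ is
\[ \chi=\max_{\mc F}\ \frac{\sum_{j\in\mc F\cap J}h_j}{\sum_{i\in\mc F\cap I}h_i}, \]
where $\mc F$ runs over the non-uniform irreducible factors. We read $0/0$ and the empty maximum as $0$, and $x/0$ as $\infty$ for $x>0$. For products of $\SL_2$ with equal $w_i$, these ratios are the characteristics defined in~\cite{Kha20}.

\subsection{Arbitrary Diagonal Flows}

\begin{maintheorem}\label{thm:main}
Suppose that $\chi\leq1$. For every $x_0\in X$, the orbits $(g_t\vp(s)x_0)_{t\geq0}$, with $s\in B\setminus Z$, have the following properties.
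\begin{enumerate}[(i)]
\item The set of $s$ whose orbit loses mass $1$ has dimension at most $1-\kappa/2$. In particular, this bounds the dimension of the divergent on average orbits.
\item The set of $s$ whose orbit is unbounded has absolutely winning complement in $\R$.
\item For $0<p\leq1$, the set of $s$ whose orbit loses mass $p$ has dimension at most $1-p/(2r)$. Hence, for almost every $s$, all weak-$*$ limits of $\frac1T\int_0^T\delta_{g_t\vp(s)x_0}\,dt$ as $T\to\infty$ are probability measures.
\item For almost every $s$, we have $d(g_t\vp(s)x_0,x_0)=O_s(\log t)$ as $t\to\infty$.
\end{enumerate}
If instead $\chi>1$, there is $x_0\in X$ such that $g_t\vp(s)x_0$ diverges for every $s\in B$.
\end{maintheorem}

The case $r=1$, $\chi=0$ contains~\cite[Theorem A]{Kha20}. We do not assume that the flow is split, that the curve lies in a single eigenspace, or that it commutes with its derivative. The last assertion of the theorem extends the examples in~\cite{EGL16,Kha20}.

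\begin{maintheorem}\label{thm:sharp}
Let $\Lambda=\{\lambda_1,\dots,\lambda_k\}\subset(0,\infty)$. Let $X=(\SL_2(\R)/\SL_2(\Z))^k$, with $x_0$ the identity coset, and let
\[ g_t=\left(\begin{pmatrix}e^{\lambda_it/2}&0\\0&e^{-\lambda_it/2}\end{pmatrix}\right)_{1\leq i\leq k},\qquad \vp(s)=\left(\begin{pmatrix}1&s\\0&1\end{pmatrix}\right)_{1\leq i\leq k}. \]
The set of $s\in[0,1]$ for which $g_t\vp(s)x_0$ is divergent on average has dimension exactly $1-\kappa(\Lambda)/2$. If $\#\Lambda\geq2$, so does the set of $s$ for which the orbit diverges.
\end{maintheorem}

\subsection{Curves with Constant Coordinates}

\begin{remark}
In the setting of~\cite[Theorem B]{Kha20} there is a single rate, so Theorem~\ref{thm:main} gives the bound $1/2$ for all $\chi\leq1$. Thus, for $0<\chi\leq1$, the bound $(1+\chi)/2$ is not attained by any curve or base point. This answers~\cite[Question 13.1]{Kha20} in the negative and settles the critical case $\chi=1$. The value $1/2$ cannot be lowered for any given $\chi\leq1$: adding a factor $\SL_2(\R)/\SL_2(\Z)$, on which the curve is a horocycle, does not change $\chi$.
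\end{remark}

For $\chi>1$ the bound of~\cite{Kha20} is vacuous. Here we prove a dichotomy.

\begin{maintheorem}\label{thm:unbalanced}
Suppose that $\Gamma$ is irreducible and $\chi>1$, and let $x_0\in X$. Either $g_t\vp(s)x_0$ diverges for every $s\in B$, or the set of $s\in B\setminus Z$ for which it is divergent on average has dimension at most
\[ 1-\frac1{r(1+\chi)}. \]
\end{maintheorem}

\subsection{Paper Organization and Overview of Proofs}
We use no integral inequalities. Suppose that the orbit of $s$ is deep in a cusp at time $t$. Run the flow again, but stop each non-constant coordinate once it has been expanded by $e^m$, and take the least $m$ for which the stopped orbit ends in the same cusp. Since cusp neighborhoods are disjoint, the cusp is determined by $t$ and by $s$ up to an error $e^{-m}$. We show that the cusp in turn determines $s$ up to an error $e^{-n}$, where $n$ is halfway between $m$ and $\lambda t$ for one of the rates $\lambda$. So a cover does not branch between the scales $m$ and $n$. The scale $m$ may precede the start of the excursion, which is why constant coordinates cost nothing. One range of scales may serve different times through different rates, which is why $\kappa$ appears.

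Section~\ref{sec:appl} gives Diophantine consequences. Sections~\ref{sec:loc} and~\ref{sec:games} derive dimension bounds and winning from an abstract form of the property just described. We verify it in Sections~\ref{sec:linear} and~\ref{sec:verify}, and prove Theorem~\ref{thm:sharp} in Section~\ref{sec:lower}.

Several ingredients come from earlier work. The uniqueness of the short direction in $\Q$-rank one is used in this context in~\cite{EGL16,Kha20}. Counting patterns of excursions follows~\cite{KKLM17}. Our strategy in the potential game is modeled on~\cite{AGGL19}. Covers of a half-line by dilates of sets of times occur in~\cite{AGMS21,GW26}, with one set for each factor; on a curve we have to use dilates of a single set.

\section{Applications to Diophantine Approximation}\label{sec:appl}

\subsection{Diophantine Approximation by Number Fields}
Let $K$ be a number field with set of infinite places $\Sigma$, local degrees $d_\sigma\in\{1,2\}$, and weights $w_\sigma>0$. For $x\in\prod_\sigma K_\sigma$ and $\ve>0$, consider the set of $t\geq0$ for which some non-zero $(p,q)\in\mc O_K^2$ satisfies
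\[ |\sigma(p)+x_\sigma\sigma(q)|\leq\ve e^{-w_\sigma t},\qquad|\sigma(q)|\leq\ve e^{w_\sigma t}\qquad(\sigma\in\Sigma). \]
Call $x$ \textbf{singular on average} if this set has density $1$ for every $\ve$, and \textbf{badly approximable} if it is empty for some $\ve$. By Mahler's criterion~\cite[Section 2]{EGL16}, these conditions say that the corresponding orbit modulo $\SL_2(\mc O_K)$ is divergent on average, respectively bounded. Theorem~\ref{thm:main} therefore gives the following.

\begin{corollary}
Let $\vp:B\to\prod_\sigma K_\sigma$ be $C^1$. Suppose that $\dot\vp_\sigma$ has finitely many zeros for $\sigma\in I$, that $\vp_\sigma$ is constant for $\sigma\notin I$, and that $\sum_{\sigma\in I}d_\sigma w_\sigma\geq\sum_{\sigma\notin I}d_\sigma w_\sigma$. Then the set of $s$ with $\vp(s)$ singular on average has dimension at most $1-\frac12\kappa(\{w_\sigma:\sigma\in I\})$. The set of $s$ with $\vp(s)$ not badly approximable has absolutely winning complement.
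\end{corollary}

\subsection{Dirichlet's Theorem at Several Scales}
Only rational numbers allow arbitrary improvements of Dirichlet's theorem at all large scales. Theorem~\ref{thm:sharp} and Mahler's criterion describe what happens when there is a choice of scales.

\begin{corollary}
Let $\#\Lambda\geq2$. Consider the real numbers $s$ such that, for every $\ve>0$ and all large $Q$, there are $\lambda\in\Lambda$ and integers $p,q$ with $0<q\leq\ve Q^\lambda$ and $|qs-p|\leq\ve Q^{-\lambda}$. They form a set of dimension $1-\kappa(\Lambda)/2$.
\end{corollary}

\section{The Localization Hypothesis and Divergent Trajectories}\label{sec:loc}

\subsection{The Localization Hypothesis}
Fix a set $F\subset\R$ of diameter at most $1$ and a finite non-empty set $\Lambda\subset(0,\infty)$.

A family of sets $E_{m,n}\subseteq F$, indexed by integers $0\leq m<n$, is \textbf{localized} if there is $C\geq1$ such that the intersection of $E_{m,n}$ with any closed interval of length $e^{-m}$ can be covered by $C$ closed intervals of length $e^{-n}$. Given such a family, $s\in F$ and $L>0$, put
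\[ \mc T_L(s)=\bigcup_{\lambda\in\Lambda}\ \bigcup_{\substack{n-m\geq L\\ s\in E_{m,n}}}\{t\geq0:\ \lambda t\leq2n-m\leq\lambda t+2\}. \]
A family $E_n\subseteq F$, $n\geq1$, is \textbf{sparse} if $E_n$ can be covered by $O(n^2)$ closed intervals of length $e^{-n}$. The set $E_\infty=\limsup_nE_n$ then has dimension $0$. Both properties are preserved under finite unions of families.

\begin{definition}
A function $H:F\times[0,\infty)\to[0,\infty)$ satisfies the \textbf{$\Lambda$-localization hypothesis} if there are a localized family, a sparse family and $\ve>0$ with the following property. For every $s\in F\setminus E_\infty$ there is $M_0(s)>0$ such that
\[ H(s,t)=M\geq M_0(s)\quad\Longrightarrow\quad t\in\mc T_{\ve M}(s). \]
\end{definition}

\begin{theorem}\label{thm:dim}
Given a localized family and $0<p\leq1$, let $S_p$ be the set of $s\in F$ such that $\ud(\mc T_L(s))\geq p$ for all $L$. Then
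\[ \dim S_p\leq1-\frac p{2\,\#\Lambda},\qquad\dim S_1\leq1-\frac{\kappa(\Lambda)}2. \]
\end{theorem}

\subsection{From times to scales}

\begin{lemma}\label{lem:dilates}
Let $\mc A\subseteq[0,\infty)$ be a Borel set and $\mc T=\bigcup_{\lambda\in\Lambda}\lambda^{-1}\mc A$. Then $\ud(\mc A)\geq\ud(\mc T)/\#\Lambda$. If $\ud(\mc T)=1$, then $\ud(\mc A)\geq\kappa(\Lambda)$.
\end{lemma}

\begin{proof}
Upper density is subadditive and invariant under dilation, which gives the first claim. For the second, fix $\rho>\ud(\mc A)$, $P>0$ and $\lambda_0\in\Lambda$, and let $R=\max_{\lambda\in\Lambda}|\log\lambda|$. Let $T\to\infty$ along a sequence with $|[0,T]\setminus\mc T|=o(T)$. Put $W=[\log T-P,\log T]$, and let $W'$ be the closed $R$-neighborhood of $W$. Then $|W\setminus\log\mc T|=o(1)$. The set
\[ A_0=(W'\cap\log\mc A)\cup\big((W\setminus\log\mc T)+\log\lambda_0\big) \]
meets $x+\log\Lambda$ for every $x\in W$. Hence $A_0+P\Z$ meets every translate of $\log\Lambda$, and $|A_0|\geq\kappa(\Lambda)P$.

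For large $x$ we have $|\mc A\cap[0,x]|\leq\rho x$. Integration by parts then gives
\[ |W'\cap\log\mc A|=\int_{\mc A\cap\exp W'}\frac{dx}x\leq\rho+\rho|W'| \]
for large $T$. Therefore $\kappa(\Lambda)P\leq\rho(1+P+2R)$. Let $P\to\infty$.
\end{proof}

\subsection{Coverings}
Let $\mc D_L(s)$ and $\mc A_L(s)$ be the unions of the intervals $[m,n]$ and $[m,2n-m]$, respectively, over the pairs with $n-m\geq L$ and $s\in E_{m,n}$.

\begin{lemma}\label{lem:count}
Let $0<\rho<1$. The set of $s\in F$ such that $\ud(\mc D_L(s))>\rho$ for all $L$ has dimension at most $1-\rho$.
\end{lemma}

\begin{proof}
Fix $L\geq2$ and let $s$ be in this set. For infinitely many integers $T$, there are finitely many of the intervals $[m,n]$, all with $m<T$, whose union meets $[0,T]$ in measure at least $\rho T$. If one of them extends beyond $T$, replace $T$ by the largest right endpoint. The added segment lies in the union, so the measure is still at least $\rho T$, and now all the intervals lie in $[0,T]$.

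Pass to a minimal subfamily $[m_l,n_l]$, $1\leq l\leq q$, with the same union. We can order it so that both $m_l$ and $n_l$ increase strictly. No point lies in three of these intervals, so $q\leq2T/L$. Call such a family a \emph{pattern} of length $T$. A pattern is determined by two subsets of $\{0,\dots,T\}$, each with at most $2T/L$ elements. The number of patterns is therefore at most
\[ \Big(\sum_{q\leq2T/L}\binom{T+1}q\Big)^2\leq\Big(L^{2T/L}(1+1/L)^{T+1}\Big)^2. \]

Fix a pattern. Put $n_0=0$, and let $z_l$ be the measure of the union of its first $l$ intervals. We claim that $F\cap E_{m_1,n_1}\cap\dots\cap E_{m_l,n_l}$ is covered by at most $(2C)^le^{n_l-z_l}$ intervals of length $e^{-n_l}$. This is clear for $l=0$. If $m_{l+1}\leq n_l$, each interval of the cover lies in one of length $e^{-m_{l+1}}$, so it can be replaced by $C$ intervals of length $e^{-n_{l+1}}$. In this case $n_{l+1}-z_{l+1}=n_l-z_l$. If $m_{l+1}>n_l$, we first cover each interval by at most $2e^{m_{l+1}-n_l}$ intervals of length $e^{-m_{l+1}}$. In this case $n_{l+1}-z_{l+1}=n_l-z_l+(m_{l+1}-n_l)$. The claim follows.

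Subdividing once more, each pattern contributes at most $2(2C)^{2T/L}e^{(1-\rho)T}$ intervals of length $e^{-T}$. All patterns of length $T$ together contribute $O(e^{(1-\rho+\eta_L)T})$ such intervals, where $\eta_L=(2+4\log L+2\log 2C)/L$. Every point of our set is covered for infinitely many $T$, so the dimension is at most $1-\rho+\eta_L$. Let $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dim}}
Let $[u,v]$ be a component of $\mc D_L(s)\cap[0,T]$, and let $[m,n]$ be one of the intervals defining $\mc D_L(s)$, with $m\in[u,v]$. Either $v=T$ or $n\leq v$. In both cases $[m,2n-m]\cap[0,T]\subseteq[u,2v-u]$. Summing over the components gives
\[ \ud(\mc D_L(s))\geq\tfrac12\,\ud(\mc A_L(s)). \]
Since $2n-m-2\geq m$, we also have $\mc T_L(s)\subseteq\bigcup_\lambda\lambda^{-1}\mc A_L(s)$. By Lemma~\ref{lem:dilates}, $\ud(\mc D_L(s))$ is at least $p/(2\,\#\Lambda)$ for $s\in S_p$, and at least $\kappa(\Lambda)/2$ for $s\in S_1$. Now apply Lemma~\ref{lem:count}.\qed

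\section{Bounded Orbits and Schmidt Games}\label{sec:games}

Absolutely winning sets were introduced by McMullen~\cite{McM10}. They are winning in Schmidt's sense, have full dimension in every interval, and are closed under countable intersections.

We use the \emph{potential game} on $\R$, with parameters $\beta\in(0,1)$ and $c>0$. Bob chooses closed intervals $B_0\supseteq B_1\supseteq\cdots$ with radii $\rho_{j+1}\geq\beta\rho_j$. After the move $B_j$, Alice deletes countably many intervals whose radii $\delta_l$ satisfy $\sum_l\delta_l^c\leq(\beta\rho_j)^c$. She wins for a set $S$ if $\rho_j\not\to0$, or if the point of $\bigcap_jB_j$ lies in $S$ or has been deleted. By~\cite[Theorem C.8]{FSU18}, $S$ is absolutely winning if she has a winning strategy for all $\beta$ and $c$.

\begin{theorem}\label{thm:games}
Suppose that $H$ satisfies the $\Lambda$-localization hypothesis. Then the set of $s\in F$ with $\sup_tH(s,t)=\infty$ has absolutely winning complement in $\R$. Moreover, $H(s,t)=O_s(\log t)$ as $t\to\infty$ for almost every $s\in F$.
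\end{theorem}

\begin{proof}
Fix $\beta$, $c$ and $B_0$, and put $\rho_{-1}=\infty$. Alice chooses a large integer $L$. On turn $j$ she takes all $m\geq0$ with $2\rho_j\leq e^{-m}<2\rho_{j-1}$ and all $n\geq m+L$, and deletes $C$ intervals of radius $e^{-n}$ covering $E_{m,n}\cap B_j$. On turn $0$ she also deletes the covers of the sets $E_n$ with $n\geq L$.

On a turn $j\geq1$, the sum of the $c$-th powers of her radii is at most
\[ \sum_{m:\,e^{-m}<2\rho_j/\beta}\ \sum_{n\geq m+L}Ce^{-cn}=O_c\big(e^{-cL}(\rho_j/\beta)^c\big). \]
On turn $0$ it is $O_c(L^2e^{-cL})$. So all her moves are legal if $L$ is large. Suppose that $\rho_j\to0$, so that every $m$ is treated on some turn. If the limit point $s$ lies in $F$ and has not been deleted, then $s\notin E_\infty$ and $\mc T_L(s)=\emptyset$. Hence $H(s,t)\leq\max(M_0(s),L/\ve)$ for all $t$, and Alice wins.

For the second claim, note that $E_{m,n}$ has outer measure $O(e^{m-n})$. These bounds are summable over the pairs with $n-m\geq2\log n$. So almost every $s\in F$ lies outside $E_\infty$ and satisfies $n-m\leq2\log n+O_s(1)$ whenever $s\in E_{m,n}$. If $H(s,t)=M\geq M_0(s)$, some such pair has $\ve M\leq n-m$ and $n\leq t\max\Lambda+2$. The claim follows.
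\end{proof}

\section{Linear Representations and Reduction Theory}\label{sec:linear}

Passing to the adjoint group, or to a subgroup of finite index in $\Gamma$, changes $X$ by a finite equivariant covering and affects none of our statements. We assume from now on that $G$ has trivial center and that $\Gamma$ is a product of irreducible lattices.

\subsection{Expansion in Rank One}
In this subsection we work in one factor and omit the index $i$. For $u=\exp(X_1+X_2)\in U$, with $X_j\in\mf u_j$, put $\gauge u=\max(\norm{X_1},\norm{X_2}^{1/2})$. Then
\[ \gauge{u^{-1}}=\gauge u,\qquad\gauge{a(y)ua(-y)}=e^y\gauge u,\qquad\gauge{uu'}\ll\max(\gauge u,\gauge{u'}). \]
Give $V=\bigwedge^{\dim\mf u}\mf g$ a Euclidean norm. Call $v\in V$ \textbf{parabolic} if it spans the top exterior power of the nilradical of a proper parabolic subalgebra. Let $v^+$ and $v^-$ be parabolic vectors for $\mf u$ and the opposite subalgebra $\mf u^-$. Then $a(y)v^\pm=e^{\pm Qy}v^\pm$, and for $y>0$ these are the extreme eigenvalues of $a(y)$. Both are simple.

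By the Bruhat decomposition, a parabolic vector $v$ is proportional either to $v^+$ or to $\eta^{-1}v^-$ for a unique $\eta\in U$. For $u\in U$, define $\ell(v,u)=0$ in the first case, and
\[ \ell(v,u)=\max\big(0,-\log\gauge{u\eta^{-1}}\big)\in[0,\infty] \]
in the second.

\begin{lemma}\label{lem:tent}
Let $\Omega\subset U$ be compact. For all parabolic vectors $v$, all $u\in\Omega$ and all $y\geq0$,
\[ \log\norm{a(y)uv}=\log\norm v-Q\min\big(y,2\ell(v,u)-y\big)+O_\Omega(1). \]
\end{lemma}

\begin{proof}
We first show that $\norm{uv^-}\asymp\max(1,\gauge u)^{2Q}$ for all $u\in U$. For $\gauge u\leq1$ this holds by compactness. If $\gauge u=e^y>1$, write $u=a(y)u_0a(-y)$ with $\gauge{u_0}=1$, so that $uv^-=e^{Qy}a(y)u_0v^-$. In rank one, distinct proper parabolic subgroups are opposite. Thus $\Ad(u_0)\mf u^-$ is transverse to the normalizer of $\mf u^-$, which means that $u_0v^-$ has a non-zero component along $v^+$. By compactness this component is bounded below. Hence $\norm{a(y)u_0v^-}\asymp e^{Qy}$, as required.

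For $v=\eta^{-1}v^-$ we deduce that
\[ \norm{a(y)uv}\asymp e^{-Qy}\max\big(1,e^y\gauge{u\eta^{-1}}\big)^{2Q}. \]
Dividing by the same estimate at $y=0$, and using $\norm{uv}\asymp_\Omega\norm v$, gives the lemma. For $v=v^+$ it is immediate.
\end{proof}

\subsection{Height Functions}
We use reduction theory in the following standard form.

\begin{proposition}\label{prop:cusps}
Let $\Delta$ be an irreducible non-uniform lattice in $G'=\prod_{i\in\mc F}G_i$. There is a set $\Xi$ of tensors $\xi=\bigotimes_{i\in\mc F}\xi_i$ of parabolic vectors, taken up to sign and forming finitely many $\Delta$-orbits, with the following properties.
\begin{enumerate}
\item For each $g\in G'$, at most one $\xi\in\Xi$ satisfies $\norm{g\xi}<1$.
\item The function $\hgt(g\Delta)=\max(0,\sup_{\xi\in\Xi}-\log\norm{g\xi})$ is continuous, and $d(x,\Delta)\ll1+\hgt(x)$ for all $x\in G'/\Delta$.
\end{enumerate}
\end{proposition}

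For one factor, this is the description of the cusps by Garland and Raghunathan~\cite[Theorem 0.6]{GR70}. For several factors, $\Delta$ is arithmetic by Margulis' theorem and is obtained by restriction of scalars~\cite[Chapter 5]{Mor15}. A proper rational parabolic subgroup is then proper, hence minimal, in every real factor. So the $\Q$-rank is one and~\cite[\S\S15--17]{Bor69} applies. In both cases $\Xi$ contains one vector for each cuspidal parabolic subgroup. After rescaling $\Xi$, property (1) is the disjointness of deep horoballs, and (2) follows from the covering of $G'/\Delta$ by finitely many Siegel sets. See also~\cite[Sections 8--9]{Kha20}.

We refer to the elements of $\Xi$ as \textbf{cusps}. On $X$ we let $\hgt$ be the maximum of the heights in the non-compact irreducible factors, or $0$ if there are none. Its sublevel sets are compact.

\section{The Localization Hypothesis in Products of Rank One Groups}\label{sec:verify}

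\subsection{Regular Pieces}

\begin{lemma}\label{lem:pieces}
The set $B\setminus Z$ is a countable union of compact sets $F$ of diameter at most $1$, each with the following property. For every $i\in I$ there is $\nu_i\in\{1,2\}$ such that, for all $s,s'\in F$,
\begin{equation}\label{eq:regular}
\lambda_i(s)=\nu_iw_i,\qquad\gauge{\vp_i(s')\vp_i(s)^{-1}}\asymp_F|s-s'|^{1/\nu_i}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\nu_i(s)=1$ if $Y_i(s)\in\mf u_{i,1}$, and $\nu_i(s)=2$ otherwise. Each subset of $B\setminus Z$ on which all the $\nu_i$ are prescribed is locally closed, and so is a countable union of compact sets. If $\vp_i$ is $C^2$, then
\[ \log\big(\vp_i(s')\vp_i(s)^{-1}\big)=(s'-s)Y_i(s)+O(|s'-s|^2). \]
Let $s,s'$ be nearby points of one of these compact sets. If $\nu_i=1$, the two components of this vector have sizes $\asymp|s-s'|$ and $O(|s-s'|^2)$. If $\nu_i=2$, they have sizes $O(|s-s'|)$ and $\asymp|s-s'|$. In the $C^1$ case the vector lies in $\mf u_{i,\nu_i}$ and has size $\asymp|s-s'|$. So~\eqref{eq:regular} holds after subdividing the compact set into finitely many small pieces.
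\end{proof}

Fix such a piece $F$. Write $\lambda_i=\nu_iw_i$ for $i\in I$, and $\Lambda=\{\lambda_i:i\in I\}$. For $j\in J$ put $\nu_j=1$ and $\lambda_j=w_j$. Let $\mu_i=Q_i/\nu_i$, so that $\mu_i\lambda_i=h_i$ for every $i$.

\subsection{The Stopped Flow}
Fix a non-compact irreducible factor $G'/\Delta$. From now on $I$ and $J$ denote their intersections with its index set $\mc F$, and we write $h_I=\sum_{i\in I}h_i$ and $h_J=\sum_{j\in J}h_j$. If $g_0\Delta$ is the component of $x_0$ in this factor, we replace $\Xi$ by $g_0\Xi$. Implied constants may depend on all of these data, but not on $\xi$, $s$ or $t$ unless indicated.

For $t\geq0$ and $\tau\in[0,\infty]$, put
\[ y_i=\min(\tau,\lambda_it)\quad(i\in I),\qquad y_j=\lambda_jt\quad(j\in J),\qquad g_{t,\tau}=\big(a_i(y_i/\nu_i)\big)_{i\in\mc F}. \]
Thus $g_{t,\infty}$ is the component of $g_t$ in $G'$. For $\xi\in\Xi$ and $s\in F$, let $c_i=c_i(\xi,s)=\nu_i\,\ell(\xi_i,\vp_i(s))$. Define
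\[ f_\xi(t,\tau,s)=-D_\xi+\sum_{i\in\mc F}\mu_i\min(y_i,2c_i-y_i),\qquad D_\xi=\log\norm\xi+C_1, \]
where $C_1$ is a large constant. Proposition~\ref{prop:cusps}(1) shows that $\inf_\xi\norm\xi>0$, so we may assume that $D_\xi\geq0$ for all $\xi$. By Lemma~\ref{lem:tent},
\begin{equation}\label{eq:model}
f_\xi(t,\tau,s)=-\log\norm{g_{t,\tau}\vp(s)\xi}-C_1+O(1),
\end{equation}
with an error that is independent of $C_1$. The function $f_\xi$ is Lipschitz in each of $t$ and $\tau$, with a constant $C_0$ independent of $\xi$ and $s$. For $\tau=0$ it does not depend on $s$, and we write it as $f_\xi(t,0)$.

\begin{lemma}\label{lem:basic}
If $C_1$ is large enough, the following hold for $s,s'\in F$.
\begin{enumerate}
\item If $|s-s'|\leq e^{-\tau}$, $f_\xi(t,\tau,s)\geq0$ and $f_{\xi'}(t,\tau,s')\geq0$, then $\xi=\xi'$.
\item If $i\in I$ and $c_i(\xi,s),c_i(\xi,s')\geq n>0$, then $|s-s'|\ll e^{-n}$.
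\end{enumerate}
\end{lemma}

\begin{proof}
(1) By~\eqref{eq:regular}, the element $g_{t,\tau}\vp(s')\vp(s)^{-1}g_{t,\tau}^{-1}$ lies in a fixed compact set. By~\eqref{eq:model}, both $g_{t,\tau}\vp(s)\xi$ and $g_{t,\tau}\vp(s)\xi'$ then have norm $O(e^{-C_1})$. Apply Proposition~\ref{prop:cusps}(1).

(2) Both $\gauge{\vp_i(s)\eta^{-1}}$ and $\gauge{\vp_i(s')\eta^{-1}}$ are at most $e^{-n/\nu_i}$, for the same $\eta$. Hence $\gauge{\vp_i(s')\vp_i(s)^{-1}}\ll e^{-n/\nu_i}$, and we apply~\eqref{eq:regular}.
\end{proof}

Let $C_2=C_0\max(1,2/\min\Lambda)$. Call a cusp $\xi$ \textbf{common} if $f_\xi(t,0)\geq C_2$ for some $t\geq0$. The next proposition is the main step.

\begin{proposition}\label{prop:key}
There are a localized family $E_{m,n}$ and constants $\ve,M_1>0$ such that, if $\xi$ is not common and $f_\xi(t,\infty,s)=M\geq M_1$, then $t\in\mc T_{\ve M}(s)$.
\end{proposition}

\begin{proof}
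Let $E_{m,n}$ be the set of $s\in F$ for which there are $i\in I$ and $\xi\in\Xi$ with
\[ f_\xi\big((2n-m)/\lambda_i,\,m,\,s\big)\geq0\qquad\text{and}\qquad c_i(\xi,s)\geq n. \]
Fix $i$ and an interval of length $e^{-m}$. By Lemma~\ref{lem:basic}(1), at most one $\xi$ occurs for $s$ in this interval. By Lemma~\ref{lem:basic}(2), the corresponding $s$ form a set of diameter $O(e^{-n})$. So the family is localized.

Now let $\xi,t,s,M$ be as in the statement. Put $\mu=\sum_{i\in\mc F}\mu_i$ and $M'=(M-C_2-C_0)/\mu$. Choose $M_1\geq C_2$ so that $M\geq M_1$ implies $M'\geq\max(2,M/(2\mu))$. We have $f_\xi(t,0)<C_2$, while $f_\xi(t,\tau,s)=M$ for large $\tau$. Let $m\geq1$ be the least integer with $f_\xi(t,m,s)\geq C_2$. Then $f_\xi(t,m,s)\leq C_2+C_0$. Writing $\psi_i(y)=\min(y,2c_i-y)$, we obtain
\[ \sum_{i\in I}\mu_i\big[\psi_i(\lambda_it)-\psi_i(\min(m,\lambda_it))\big]=f_\xi(t,\infty,s)-f_\xi(t,m,s)\geq\mu M'. \]
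So for some $i\in I$ the bracket is at least $M'$. For this $i$ we have $\lambda_it>m$. Since $\psi_i$ decreases on $[c_i,\infty)$, we also have $m<c_i$, and hence $\psi_i(m)=m$. The inequality $\psi_i(\lambda_it)\geq m+M'$ now says that
\[ \lambda_it\geq m+M'\qquad\text{and}\qquad2c_i\geq\lambda_it+m+M'. \]
Let $n=\lceil(\lambda_it+m)/2\rceil$. Then
\[ c_i\geq n,\qquad n-m\geq M'/2,\qquad\lambda_it\leq2n-m\leq\lambda_it+2. \]
By the Lipschitz bound, $f_\xi((2n-m)/\lambda_i,m,s)\geq C_2-2C_0/\lambda_i\geq0$. Thus $s\in E_{m,n}$, and the proposition holds with $\ve=1/(4\mu)$.
\end{proof}

\subsection{Common Cusps}

\begin{lemma}\label{lem:common}
For $D\geq1$, there are $O(D)$ common cusps with $D_\xi\leq D$. Moreover, there is a sparse family $E_n$ such that, for $s\in F\setminus E_\infty$, all common cusps $\xi$ and all $t\geq0$,
\begin{equation}\label{eq:common}
f_\xi(t,\infty,s)\leq f_\xi(t,0)-h_It+O_s\big(1+\sqrt{D_\xi}\big).
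\end{equation}
\end{lemma}

\begin{proof}
The function $t\mapsto f_\xi(t,0)$ is concave and piecewise linear, and equals $-D_\xi$ at $t=0$. Its slopes belong to the finite set $\{\sum_{j\in J}\pm h_j\}$. If $\xi$ is common, let $t_\xi$ be the first time at which this function equals $C_2$. Its slopes on $[0,t_\xi]$ are positive, hence bounded below, so $t_\xi\ll1+D_\xi$. Also $f_\xi(\lceil t_\xi\rceil,0)\geq C_2-C_0\geq0$. By Lemma~\ref{lem:basic}(1), the map $\xi\mapsto\lceil t_\xi\rceil$ is injective. This proves the first claim.

Let $E_n$ be the set of $s\in F$ such that $c_i(\xi,s)\geq n$ for some $i\in I$ and some common $\xi$ with $D_\xi\leq n^2$. This family is sparse by the first claim and Lemma~\ref{lem:basic}(2). If $s\notin E_n$ for all $n\geq n_0$, then $c_i(\xi,s)<\max(n_0,\lceil\sqrt{D_\xi}\rceil)$ for all $i\in I$ and all common $\xi$. Finally,
\[ f_\xi(t,\infty,s)\leq f_\xi(t,0)+\sum_{i\in I}\mu_i(2c_i-\lambda_it), \]
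which gives~\eqref{eq:common}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Suppose that $\chi\leq1$, so that $h_J\leq h_I$ in every non-compact irreducible factor. Let $s\in F\setminus E_\infty$. Since $f_\xi(t,0)\leq-D_\xi+h_Jt$, inequality~\eqref{eq:common} gives
\[ f_\xi(t,\infty,s)\leq-D_\xi+O_s\big(1+\sqrt{D_\xi}\big)\leq O_s(1) \]
for all common $\xi$ and all $t$. By~\eqref{eq:model}, any sufficiently large height in this factor is therefore due to a cusp that is not common, and Proposition~\ref{prop:key} applies. Taking the unions of the families over the factors, we find that $H(s,t)=\hgt(g_t\vp(s)x_0)$ satisfies the $\Lambda$-localization hypothesis on $F$.

If $s\in F\setminus E_\infty$ and its orbit loses mass $p$, it follows that $s\in S_p$. Since $\dim E_\infty=0$, Theorem~\ref{thm:dim} gives the bounds in (i) and (iii) on $F$. An orbit whose empirical measures have a limit of mass at most $1-p$ loses mass $p$, which gives the rest of (iii). Theorem~\ref{thm:games} and Proposition~\ref{prop:cusps}(2) give (ii) and (iv) on $F$. All four statements pass to the countable union of the pieces in Lemma~\ref{lem:pieces}.

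Now suppose that $h_J>h_I$ in some non-compact irreducible factor, and take a cusp $\xi$ of its lattice. As $G_j$ acts transitively on its proper parabolic subgroups, we can choose $g_0$ so that $\vp_j\cdot(g_0)_j\xi_j$ is proportional to $v_j^-$ for all $j\in J$. Then $\norm{g_t\vp(s)g_0\xi}\ll e^{(h_I-h_J)t}$ for every $s\in B$. So all the orbits $g_t\vp(s)g_0\Gamma$ diverge.\qed

\subsection{Proof of Theorem~\ref{thm:unbalanced}}
Here there is only one factor, and $\chi=h_J/h_I\in(1,\infty)$. Assume that not all the orbits diverge, and let $s\in F\setminus E_\infty$ have a divergent on average orbit. For a common cusp $\xi$, put
\[ W_\xi=\{t\geq0:f_\xi(t,\infty,s)\geq0\}. \]
These sets are closed intervals by concavity, and they are disjoint by Lemma~\ref{lem:basic}(1). We have $D_\xi\leq(h_I+h_J)t$ for $t\in W_\xi$, so by Lemma~\ref{lem:common} only finitely many of them meet any bounded set.

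We claim that each $W_\xi$ is bounded. Let $\sigma$ be the eventual slope of $f_\xi(\cdot,0)$. As $s\notin E_\infty$, the numbers $c_i$ with $i\in I$ are finite, so the eventual slope of $f_\xi(\cdot,\infty,s)$ is $\sigma-h_I$. If $W_\xi$ is unbounded, then $\sigma\geq h_I$. If $\sigma=h_I$, then for large $t$ the function $f_\xi(t,\infty,s)$ is constant and all other $f_{\xi'}(t,\infty,s)$ are negative, so the orbit of $s$ is bounded. If $\sigma>h_I$, then $\norm{g_t\vp(s')\xi}\ll_\xi e^{(h_I-\sigma)t}$ for every $s'\in B$, so all the orbits diverge. Both cases are excluded.

Next we show that the complement of $W=\bigcup_\xi W_\xi$ has upper density at least $p=2/(1+\chi)$. This is clear if $W$ is bounded. Otherwise take consecutive intervals, with $t=\max W_\xi<t'=\min W_{\xi'}$, and let $t\to\infty$. By~\eqref{eq:common}, $f_\xi(t,0)\geq(h_I-o(1))t$. The function $f_\xi(\cdot,0)$ is $h_J$-Lipschitz, so it is non-negative within distance $(\chi^{-1}-o(1))t$ of $t$. The same holds for $\xi'$ and $t'$. These two neighborhoods are disjoint by Lemma~\ref{lem:basic}(1), so
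\[ (1+\chi^{-1}-o(1))\,t\leq(1-\chi^{-1}+o(1))\,t'. \]
Hence the gap $(t,t')$ has length at least $(p-o(1))t'$, as required.

For any $M$, the height exceeds $M$ on a set of times of density $1$. At such times outside $W$, if $M$ is large, the cusp responsible is not common. By Proposition~\ref{prop:key}, $s\in S_p$. Theorem~\ref{thm:dim} now gives the bound $1-p/(2r)$ on each piece $F$.\qed

\section{Lower Bounds}\label{sec:lower}

We prove Theorem~\ref{thm:sharp}. The upper bound is Theorem~\ref{thm:main}(i). Write $\kappa=\kappa(\Lambda)$. If $\#\Lambda=1$, the lower bound is classical. The numbers whose partial quotients tend to infinity have divergent on average orbits, and they form a set of dimension $1/2$ by Good's theorem~\cite{Goo41}; see also~\cite{KP17}. So assume that $\#\Lambda\geq2$, whence $\kappa\leq1/2$, and fix $0<\ve<1/4$.

\subsection{A Finely Distributed Set of Scales}
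Choose a Borel set $A\subset\R/P\Z$ of density less than $\kappa+\ve$ that meets every translate of $\log\Lambda$. By outer regularity we may take $A$ open. By compactness we may then replace it by a finite union of disjoint closed arcs whose interior still meets every translate. There is then $\delta>0$ such that, for every $x$, some $\lambda\in\Lambda$ satisfies $x+\log\lambda+[-2\delta,2\delta]\subseteq A$.

By recurrence of rotations on a torus, there are arbitrarily large integers $N$ such that $(N-1)\log\lambda$ is within $\delta$ of $P\Z$ for all $\lambda\in\Lambda$. Fix one with $\theta:=e^{P/N}<1+\ve$, and put
\[ \mc A=\{\tau>0:N\log\tau\in A\}. \]
This set is invariant under multiplication by $\theta$. Summing over the intervals $[\theta^{-l-1}T,\theta^{-l}T]$ gives
\begin{equation}\label{eq:density}
|\mc A\cap[0,T]|\leq\frac{(\kappa+\ve)\log\theta}{1-\theta^{-1}}\,T\leq\theta(\kappa+\ve)T.
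\end{equation}
Let $v_0$ be a large right endpoint of a component of $\mc A$, and let $[u_j,v_j]$, $j\geq1$, be the following components in order. The ratios $v_j/u_j$ and $u_j/v_{j-1}$ are bounded away from $1$. Also $v_j\leq\theta v_{j-1}$ and $j=O(\log v_j)$. Taking $x=N\log t$ above, we see that for every large $t$ there are $\lambda\in\Lambda$ and $j$ with
\begin{equation}\label{eq:inside}
e^{\delta/N}u_j\leq\lambda t\leq e^{-\delta/N}v_j.
\end{equation}

\subsection{The Cantor Set}
For a word $\omega$ of positive integers, let $p(\omega)/q(\omega)=[0;\omega]$ be its continued fraction. Recall that the cylinder of $\omega$ has length $\asymp q(\omega)^{-2}$, and that $1\leq q(\omega\omega')/(q(\omega)q(\omega'))\leq2$. If $b$ is a single digit, the cylinder of $\omega b$ lies within $1/(b\,q(\omega)^2)$ of $p(\omega)/q(\omega)$.

Put $X_j=e^{(u_j-v_{j-1})/2}$ and $Y_j=e^{(v_j-u_j)/2}$. Both are at least $10$ if $v_0$ is large. Choose one word for each reduced fraction in $(0,1)$ with denominator in $[X_j,2X_j]$. A \emph{$j$-block} is a word $\omega_jb_j$, where $\omega_j$ is one of these words and $b_j\in[Y_j,2Y_j]$ is an integer. There are $\asymp X_j^2Y_j$ blocks. The fractions are $1/(4X_j^2)$-separated, so distinct $j$-blocks have non-overlapping cylinders. Let $\mc K$ be the set of all $s=[0;\omega_1b_1\omega_2b_2\cdots]$.

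Let $s\in\mc K$, and let $p/q$ be its convergent ending with $\omega_j$. Then $q=e^{u_j/2+O(j)}$ and $|qs-p|\leq1/(Y_jq)=e^{-v_j/2+O(j)}$. In the factor with rate $\lambda$, the lattice at time $t$ contains the vector $(e^{\lambda t/2}(qs-p),e^{-\lambda t/2}q)$, whose norm is at most
\[ \exp\big(-\tfrac12\min(v_j-\lambda t,\lambda t-u_j)+O(j)\big). \]
With $\lambda$ and $j$ as in~\eqref{eq:inside}, the minimum is $\gg t$, while $j=O(\log t)$. By Mahler's criterion, the orbit of $s$ diverges.

Let $\nu$ be the measure on $\mc K$ obtained by choosing the blocks uniformly and independently. A cylinder made of $j$ blocks has length $e^{-v_j+O(j)}$. By~\eqref{eq:density}, its mass is
\[ \exp\Big(-v_j+\tfrac12\sum_{l\leq j}(v_l-u_l)+O(j)\Big)\leq\exp\Big(-\big(1-\tfrac12\theta(\kappa+\ve)\big)v_j+O(j)\Big). \]
An interval of length $\rho\in(e^{-v_{j+1}},e^{-v_j}]$ meets at most $e^{O(j)}$ such cylinders, and $v_j\geq\theta^{-1}\log(1/\rho)$. The mass distribution principle gives
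\[ \dim\mc K\geq\theta^{-1}\big(1-\tfrac12\theta(\kappa+\ve)\big). \]
The right side tends to $1-\kappa/2$ as $\ve\to0$. This proves Theorem~\ref{thm:sharp}.\qed

\section{Conclusions and Open Problems}

Theorems~\ref{thm:main} and~\ref{thm:sharp} determine the best bound that holds for all lattices with a given set of rates. They do not determine the best bound for one given lattice, and we do not claim that Theorem~\ref{thm:unbalanced} is sharp. The examples in Theorem~\ref{thm:sharp} are reducible, and irreducible lattices can behave differently.

\begin{proposition}\label{prop:irred}
Suppose that $\Gamma$ is irreducible and that the rates $\lambda_i$ do not depend on $s$. Let $\lambda'>\lambda''$ be the two largest elements of $\Lambda$. Let $I'=\{i\in I:\lambda_i=\lambda'\}$, $h'=\sum_{i\in I'}h_i$ and $h''=\sum_{i\notin I'}h_i$. If $\lambda'(1-h''/h')\geq4\lambda''$, then the bound in Theorem~\ref{thm:main}(i) can be replaced by $1/2$.
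\end{proposition}

\begin{proof}
We may assume that $X$ is not compact. The hypothesis gives $h'>h''$, so $\chi<1$. We return to the proof of Proposition~\ref{prop:key}. If $m\geq\lambda''t$ there, the index $i$ found in that proof lies in $I'$, because $\lambda_it>m$. Suppose instead that $m<\lambda''t$. Since
\[ 0\leq f_\xi(t,\infty,s)\leq2\sum_{i\in I'}\mu_ic_i-(h'-h'')t\qquad\text{and}\qquad\sum_{i\in I'}\mu_i=h'/\lambda', \]
some $i\in I'$ has $c_i\geq2\lambda''t$. Also $f_\xi(T,m,s)\geq0$ for $T=\lceil t\rceil$. By Lemma~\ref{lem:basic}, the points $s$ for which this happens with a given $T$ are covered by $O(\sum_{m<\lambda''T}e^m)=O(e^{\lambda''T})$ intervals of length $e^{-2\lambda''T}$. So the points for which it happens for infinitely many $T$ form a set of dimension at most $1/2$. For all other $s\notin E_\infty$, every sufficiently large height is handled by the rate $\lambda'$. Apply Theorem~\ref{thm:dim} with $\{\lambda'\}$ in place of $\Lambda$.
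\end{proof}

For example, let both coordinates be non-constant and $\lambda'\geq5\lambda''$. Then the dimension is at most $1/2$ for $\SL_2$ of the integers of a real quadratic field, while it can equal $3/4$ for $\SL_2(\Z)^2$. We have not been able to remove the restriction on the rates.

\begin{question}
If $\Gamma$ is irreducible and $\chi\leq1$, does the bound $1/2$ hold for every flow?
\end{question}

\end{document}
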